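\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fr}{\mathrm{Fr}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bscf}{B\text{-}\mathrm{SCF}}

\title[Existentially closed fields with free operators]{The theory of existentially closed fields with free operators in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a finite algebra over a field of positive characteristic. Beyarslan, Hoffmann, Kamensky and Kowalski determined when the existentially closed fields with a $B$-operator form an elementary class. We study the first-order theory of these fields for every $B$. Outside the known \'etale case, its behaviour is governed by the number of geometric points of $B$. With one point, the theory is stable and eliminates quantifiers once the $\lambda$-functions are named. With two points, it is model complete once linear independence over the image of an endomorphism is named. With three or more points, every existentially closed field interprets arithmetic.
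\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to remove the hypotheses on the algebra $B$ from the model theory of free operators developed in \cite{BHKK}. We fix a field $k$ of characteristic $p>0$, a finite commutative $k$-algebra $B$ and a $k$-algebra map $\pi:B\to k$. A \emph{$B$-field} is a field $K\supseteq k$ with a $k$-algebra map $\partial:K\to K\otimes_kB$ such that $(\id\otimes\pi)\circ\partial=\id$. Finite lists of derivations, endomorphisms and truncated Hasse--Schmidt derivations, with no commutation rules, are of this form. The set-up is due to Moosa and Scanlon \cite{MS}, who obtained a model companion in characteristic zero.

The main theorem of Beyarslan, Hoffmann, Kamensky and Kowalski \cite[Corollary 3.9]{BHKK} says that the theory of $B$-fields has a model companion exactly when $B$ is \'etale or $\fr(\ker\pi)=0$. In the second case they prove quantifier elimination and stability. The two conditions exclude very simple examples, such as a truncated Hasse--Schmidt derivation $(\partial_1,\dots,\partial_p)$ \cite[Proposition 7.2]{MS}, or a derivation together with an endomorphism \cite[Theorem 5.2]{Pie}. Later work has extended the positive part to ring schemes \cite{GK}, to commutation and iterativity rules \cite{DL}, and to restricted classes of extensions \cite{Gog}. For free nilpotent operators in characteristic $p$, these existence theorems keep the assumption $\fr(\ker\pi)=0$.

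Call a $B$-field \emph{closed} if it is existentially closed among all $B$-fields, and let $T_B$ be the set of sentences true in every closed $B$-field. When a model companion exists, it is $T_B$. But $T_B$ makes sense for every $B$, and we can locate the border between its tame and wild behaviour. Let $n$ be the number of $k$-algebra maps $B\to k^{\alg}$, so that $n=1$ means that $B$ is local. Each of these maps gives an endomorphism $\theta_j$ of a separably closed $B$-field $K$ (Section \ref{basic}). Let $\LL$ be the language of $B$-fields, let $\LL_\lambda$ be its expansion by the $\lambda$-functions, and let $\LL_\theta$ be its expansion by predicates for linear independence over the subfields $\theta_j(K)$.

\begin{theorem}\label{main}
Suppose that $B$ is not \'etale.
\begin{enumerate}
\item If $n=1$, then $T_B$ is stable and has quantifier elimination in $\LL_\lambda$.
\item If $n=2$, then $T_B$ is model complete in $\LL_\theta$.
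\item If $n\geqslant3$, then a polynomial ring $\Ff_p[c]$ is definable in every closed $B$-field. So every closed $B$-field interprets $(\mathbb N,+,\cdot)$.
\end{enumerate}
If $k$ is finite, then $T_B$ is decidable if and only if $n\leqslant2$.
\end{theorem}

Thus the condition $\fr(\ker\pi)=0$ is not needed for tameness. The existence theorem of \cite{BHKK} for local $B$ is a special case of our result (Corollary \ref{recover}). Over $\Ff_p$, the theory $T_B$ is:
\begin{itemize}
\item stable and decidable for finitely many truncated Hasse--Schmidt derivations of arbitrary lengths;
\item decidable for such operators together with one endomorphism;
\item undecidable for one derivation and two endomorphisms.
\end{itemize}
On the way we prove a second classification, in which $B$ is arbitrary.

\begin{theorem}\label{second}
The theory of separably closed $B$-fields has a model companion in $\LL_\theta$ if and only if $n\leqslant2$. In this case it is a model completion.
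\end{theorem}

For $n=1$, the $\LL_\theta$-extensions are the separable extensions. Existential closedness in separable extensions was studied by Ino and Le\'on S\'anchez \cite{IL} for a derivation, and by Gogolok \cite{Gog} when $\fr(\ker\pi)=0$. Chatzidakis \cite{Cha} found the model companion for a separably closed field with one automorphism. We will see that there is none for two automorphisms. The idea of naming linear independence over the image of an endomorphism is taken from Chatzidakis and Hrushovski \cite{CH2}. Our kernels and axioms descend from those of \cite{Cohn} and \cite{CH1}.

The plan is as follows. Section \ref{secalg} contains the algebra. In Section \ref{secax} we treat the case $n\geqslant3$, give axioms for $n\leqslant2$, and prove Theorem \ref{second}. In Section \ref{secmt} we pass from these axioms to closed $B$-fields and complete the proof of Theorem \ref{main}. In Section \ref{secend} we extend the classification of \cite{BHKK} to ring schemes and list what is left open.

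\section{$B$-operators, kernels and $p$-th roots}\label{secalg}

Tensor products without a subscript are over $k$, and $R^p$ is the set of $p$-th powers in $R$. We use the standard facts on $p$-bases and separability \cite[\S26]{Mat}. We also use that a regular extension which is free from another extension is linearly disjoint from it.

\subsection{Basic definitions}\label{basic}
The language $\LL$ is the language of fields, with inverse, together with constants for $k$ and symbols for the coordinates $\partial_i$ of $\partial$ in a fixed basis of $B$.

Let $\rho_0=\pi,\rho_1,\dots,\rho_{n-1}$ be the $k$-algebra maps $B\to k^{\alg}$. For a field $K\supseteq k$ we fix a copy of $k^{\alg}$ in $K^{\alg}$, and also write $\rho_j$ for the induced map $K\otimes B\to K\rho_j(B)$. On a $B$-field we put $\sigma_j=\rho_j\circ\partial$, so $\sigma_0=\id$. Let $k'$ be the compositum of the fields $\rho_j(B)$, a finite normal extension of $k$, and write $K'=Kk'$. If $k$ is perfect and $K$ is separably closed, then $K'=K$.

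Fix a power $q>1$ of $p$ such that $B^q$ lies in the largest \'etale subalgebra of $B$. Suppose that $K\supseteq k^{\sep}$. Then $(K')^q\subseteq K$, and $K\otimes B\to\prod_jK\rho_j(B)$ is onto with nilpotent kernel. Each $\sigma_j$ extends uniquely to an endomorphism of $K'$, and
$$\theta_j(x):=\sigma_j(x)^{pq}$$
defines an embedding of $K$ into $K^p$. It is a polynomial in the $\partial_i(x)$ with coefficients in $k^{\sep}$. If $n\leqslant2$, the coefficients lie in $k$. If $n\geqslant3$, we treat them as extra arguments of the predicates of $\LL_\theta$. Note that $p$-independence is quantifier-free in $\LL_\theta$, since $\theta_0(K)=K^{pq}$.

Let $K$ be separably closed. A $B$-extension $L$ of $K$ is \emph{$\theta$-separable} if $\theta_j(L)$ and $K$ are linearly disjoint over $\theta_j(K)$ for all $j$. These are the $\LL_\theta$-extensions. Equivalently, $L/K$ is separable and each $\sigma_j$ preserves algebraic independence over $K$. So $\theta$-separability over $K$ passes from $L$ to $L^{\sep}$. If $K$ is algebraic over each $\theta_j(K)$, it is the same as separability.

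\begin{lemma}\label{lift}
Let $K$ be a $B$-field and let $L\supseteq k^{\sep}$ be a separable field extension of $K$, with $p$-basis $b$ over $K$. Suppose that the $\sigma_j$ have been extended to embeddings $L\to L\rho_j(B)$, with $\sigma_0=\id$. For $\beta\in b$ choose $\xi_\beta\in L\otimes B$ with $\rho_j(\xi_\beta)=\sigma_j(\beta)$ for all $j$. Then $\partial$ has a unique extension to $L$ which induces the $\sigma_j$ and satisfies $\partial\beta=\xi_\beta$.
\end{lemma}
\begin{proof}
The set $b$ is algebraically independent over $K$, so we get a map $K[b]\to L\otimes B$. It lifts the embeddings $\sigma_j$, so it sends non-zero elements to units and extends to $K(b)$. Finally, $L$ is formally \'etale over $K(b)$.
\end{proof}

In particular, every $B$-operator extends to the separable closure, and the extension is unique if $n=1$.

Let $C$ be the $k$-span of $B^p$, a subalgebra of $B$. If $k\subseteq K^p$, then $(K\otimes B)^p=K^p\otimes C$.

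\begin{definition}
Let $K$ be a $B$-field with $k\subseteq K^p$. A field $G$ with $K^p\subseteq G\subseteq K$ is \emph{extractable} if $\partial(G)\subseteq G\otimes C$.
\end{definition}

\begin{lemma}\label{extract}
If $G$ is extractable, then $\partial$ extends to a $B$-operator on $G^{1/p}$.
\end{lemma}
\begin{proof}
Let $(y_i)$ be a $p$-basis of $G$ over $K^p$, so that $G^{1/p}=K[Y_i]_i/(Y_i^p-y_i)_i$. Since $G\otimes C=(G^{1/p}\otimes B)^p$, we can send $Y_i$ to a $p$-th root of $\partial y_i$.
\end{proof}

\begin{lemma}\label{closed}
Let $K$ be a closed $B$-field.
\begin{enumerate}
\item $K$ is separably closed, $k\subseteq K^p$, and $K$ is algebraic over each $\theta_j(K)$. Every $B$-extension of $K$ is $\theta$-separable.
\item If $B$ is not \'etale, then the nilradical $\nn$ of $K\otimes B$ is not contained in $K\otimes C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A field is relatively algebraically closed in any extension in which it is existentially closed, and such an extension is separable. The operator extends to $K^{\sep}$. It also extends to $K(\alpha^{1/p})$ for $\alpha\in k\setminus K^p$, by sending $\alpha^{1/p}$ to $\alpha^{1/p}\otimes1$. This gives the first two assertions. Suppose that $t\in K$ is transcendental over $\theta_j(K)$. By Lemma \ref{lift} we can adjoin a transcendental $s$ with $\sigma_js=t$ and $\sigma_is=s$ for $i\neq j$. Then $t^{pq}\in\theta_j(K)$ by closedness, a contradiction. The last assertion follows.

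(2) The ring $k^{1/p}\otimes B$ is not reduced, so $K\otimes B$ has a local factor $A$ whose maximal ideal $\mathfrak m$ is non-zero. Its residue field $\kappa$ is purely inseparable over $K$. Write $[\kappa:K\kappa^p]=p^r$, and lift a $p$-basis of $\kappa$ over $K$ to $x_1,\dots,x_r\in A$. Suppose that $\mathfrak m\subseteq K[A^p]$. Then $A=K[A^p][x]$. Iterating, we get $A=K[x]$, because $A^{p^i}\subseteq K$ for large $i$. So $K[A^p]=K[x^p]$ is a quotient of a polynomial ring in $r$ variables, and its maximal ideal $\mathfrak m$ has $r$ generators. Hence $\mathfrak m/\mathfrak m^2$ has dimension at most $r$ over $K\kappa^p$. But it is a non-zero vector space over $\kappa$, so this dimension is at least $p^r>r$.
\end{proof}

\subsection{At most two points}\label{two}
For the rest of Section \ref{secalg} we assume that $n\leqslant2$, and we write $\sigma=\sigma_{n-1}$ and $\theta=\theta_{n-1}$. So $\sigma=\id$ if $n=1$. The extension $k'/k$ is purely inseparable, and the largest \'etale subalgebra of $B$ is $k^n$. For every $B$-field $K$ we have
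\begin{equation}\label{qth}
\partial(w^q)=\bigl(\sigma_j(w)^q\bigr)_{j<n}\in K\otimes k^n\qquad\text{for all }w\in K'.
\end{equation}
Indeed, both sides are ring homomorphisms in $w$, and they agree on $K$ and on $k'$. A tuple $x$ is linearly independent over $\theta_0(K)$ if and only if $\sigma(x)^{pq}$ is linearly independent over $\theta(K)^{pq}$. Linear independence over $K^p$ of $x$ is equivalent to that of $\sigma(x)^q$ over $\theta(K)$, and the extensions preserving independence over $\theta(K)$ are therefore separable. So it is enough to use the predicates for $\theta(K)$, and from now on we do so.

Let $K^*=\bigcup_i\theta^{-i}(K)$ be the perfect closure of the inversive closure of $(K',\sigma)$. If $K$ is separably closed, then $K^*$ is algebraically closed. In this case $L/K$ is $\theta$-separable if and only if $L$ is linearly disjoint from $K^*$ over $K$, inside $L^*$.

\begin{lemma}\label{algebraize}
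Let $K\subseteq L$ be a $\theta$-separable extension of separably closed $B$-fields, and fix finitely many tuples in $L$, each linearly independent over $\theta(L)$. Then there is a separably closed $B$-field $M\supseteq L$, separable over $L$ and $\theta$-separable over $K$, such that $M$ is algebraic over $K\theta(M)$ and each of the tuples is linearly independent over $\theta(M)$.
\end{lemma}
\begin{proof}
If $n=1$, take $M=L$. Otherwise let $F=\theta(L)$, and let $v$ be a transcendence basis of $L$ over $KF$. Let $s$ be a family of new indeterminates indexed like $v$. For $h\geqslant0$, Lemma \ref{lift} gives a $B$-field $L_h=L(s)^{\sep}$ with $\sigma(s)=v^{p^h}$. It is $\theta$-separable over $K$, and $L$ is algebraic over $KF_h$, where
$$F_h:=\theta(L_h)=F\bigl(v^{qp^{h+1}}\bigr)^{\sep}\subseteq L.$$
We have $\bigcap_hF_h=F$. Indeed, the minimal polynomial over $F(v)$ of an element of the intersection is separable and has coefficients in $\bigcap_hF(v^{p^h})=F$, and $F$ is separably closed.

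The dimension of the space of $F_h$-linear relations of a given tuple is eventually constant. From then on the reduced echelon basis of this space does not depend on $h$, so its entries lie in $F$. Hence our tuples are independent over $F_h$ for large $h$. Repeat this step $\omega$ times and take the union.
\end{proof}

\subsection{Kernels}
Let $K$ be a separably closed $B$-field. For a variety $V\subseteq\mathbb A^m$ and a subvariety $W\subseteq V\times V^\sigma$, define schemes
$$X_0=V,\qquad X_{j+1}=W\times_{V^\sigma}X_j^\sigma.$$
The points of $X_j$ are the chains $(a_0,\dots,a_j)$ with $(a_i,a_{i+1})\in W^{\sigma^i}$. In a difference field we write $a^{[j]}=(a,\sigma a,\dots,\sigma^ja)$.

\begin{definition}
A \emph{kernel} over $K'$ is a triple $(V,W,u)$. Here $V\subseteq\mathbb A^m$ and $W\subseteq V\times V^\sigma$ are smooth irreducible locally closed subvarieties over $K'$, both projections of $W$ are flat, and $u=(u_1,\dots,u_r)$ is a list of coordinate functions on $V$. If $n=1$, we require $W$ to be the diagonal.

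A \emph{solution} is a point $a$ in a difference field extension of $K'$ with $(a,\sigma a)\in W$. It is \emph{nonsingular} if for every $j$ the scheme $X_j$ is smooth at $a^{[j]}$ and $du$ is surjective on the tangent space there. We regard $u$ as a function of $a_0$.
\end{definition}

For a kernel, the projections $X_{j+1}\to X_j$ and $X_{j+1}\to X_j^\sigma$ are flat, and $X_j$ has pure dimension $d_j=\dim V+j(\dim W-\dim V)$.

\begin{lemma}\label{kernel}
Let $(V,W,u)$ be a kernel with $V\subseteq\mathbb A^m$.
\begin{enumerate}
\item A solution is nonsingular as soon as the defining conditions hold for $j=m+1$.
\item If there is a nonsingular solution, then there is a solution $a$ in a difference field $M$ which is linearly disjoint from $K^*$ over $K'$, such that $u(a)$ is $p$-independent over $K'$ in $M$. If $n=1$, then $\sigma=\id$ on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that the solution $a$ lies in an inversive field. Let $TW$ be the tangent space at $(a,\sigma a)$, and let $T_j\subseteq T_aV$ be the projection of the tangent space of $X_j$ at $a^{[j]}$. Then
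$$T_{j+1}=\mathrm{pr}_1\bigl(TW\cap\mathrm{pr}_2^{-1}(\sigma T_j)\bigr).$$
The chain $(T_j)$ decreases, and it is constant once two consecutive terms agree. So $T_j\supseteq T_m=T_{m+1}$ for all $j$. This settles the condition on $du$. Let $e_j=\dim T_{a^{[j]}}X_j-d_j\geqslant0$. Then $e_0=0$, and $e_{j+1}-e_j$ is the codimension of $\mathrm{pr}_2(TW)+\sigma T_j$ in $T_{\sigma a}V^\sigma$. If $e_{m+1}=0$, this codimension vanishes for $j=m$, hence for all $j$.

(2) Let $a'$ be a nonsingular solution, and let $Y_j$ be the unique component of $X_j$ through $(a')^{[j]}$. It is generically smooth and $K'$ is separably closed, so it is geometrically integral. By flatness, $Y_{j+1}$ dominates both $Y_j$ and $Y_j^\sigma$. Put $M=\bigcup_jK'(Y_j)$, and define $\sigma$ on $M$ by
$$K'(Y_j)\to K'(Y_j^\sigma)\subseteq K'(Y_{j+1}).$$
The generic point $a$ of $Y_0$ is a solution. The extension $M/K'$ is regular and $\sigma$ preserves algebraic independence over $K'$, so $M$ is linearly disjoint from $K^*$. The map $u:Y_j\to\mathbb A^r$ is generically smooth. So the $du_i$ are linearly independent in every $\Omega_{K'(Y_j)/K'}$, and hence in $\Omega_{M/K'}$.
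\end{proof}

The next lemma is a form of the finite presentation of difference field extensions.

\begin{lemma}\label{markov}
Let $a$ be a finite tuple in a difference field extension of $F=K^*$. After replacing $a$ by $a^{[s]}$ for a suitable $s$, the following holds. If $V$ and $W$ are the loci of $a$ and $(a,\sigma a)$ over $F$, then for every $j$ the local ring of $X_j$ at $a^{[j]}$ is the field $F(a^{[j]})$.
\end{lemma}
\begin{proof}
Work in an inversive field. The ideal of $\sigma a$ over $F(\sigma^ia:i\leqslant0)$ is generated by polynomials over $F(\sigma^ia:-s\leqslant i\leqslant0)$ for some $s$. After the replacement, $F(a^{[j]})$ and $F(\sigma^ja,\sigma^{j+1}a)$ are therefore linearly disjoint over $F(\sigma^ja)$, for every $j$. We have $X_{j+1}=X_j\times_{V^{\sigma^j}}W^{\sigma^j}$. By induction, its local ring at $a^{[j+1]}$ is a localization of the tensor product of these two fields over $F(\sigma^ja)$. This tensor product embeds into $F(a^{[j+1]})$.
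\end{proof}

\subsection{Inseparable extensions}
The first result of this subsection generalizes the fact, proved in \cite[\S4.1]{BHKK}, that strict $B$-fields have only separable extensions when $\fr(\ker\pi)=0$.

\begin{prop}\label{witness}
Let $M$ be a separably closed $B$-field which is algebraic over $\theta(M)$, with $k\subseteq M^p$. If $M$ has an inseparable $B$-extension $E$, then $M$ has an extractable subfield other than $M^p$.
\end{prop}
\begin{proof}
Here $M^*=M^{\alg}$, and each $ME^{p^h}$ is a $B$-subfield of $E$. We first arrange that $ME^{p^h}/M$ is separable for some $h$. If $ME^q/M$ is separable, there is nothing to do. Otherwise choose a finite tuple $v$ in $E^q$ with $M(v)/M$ inseparable. By \eqref{qth}, $M(v,\sigma v,\dots)$ is a $B$-subfield of $E$, and we replace $E$ by it. Apply Lemma \ref{markov} to $v$ over $M^{\alg}$. For some $e$, the varieties $V$ and $W$ are defined over $M_1=M^{1/p^e}k'$. This field is stable under $\sigma$, so all the $X_j$ are defined over it. The locus of $v^{[j]}$ is a component of $X_j$ along which $X_j$ is generically reduced. As $M_1$ is separably closed, this locus is defined over $M_1$. So $M_1E/M_1$ is separable, and $ME^{p^h}/M$ is separable as soon as $M_1^{p^h}\subseteq M$.

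Take $h\geqslant1$ minimal and replace $E$ by $ME^{p^{h-1}}$. Now $E/M$ is inseparable and $ME^p/M$ is separable. Choose a basis $(g_l)$ of $ME^p$ over $M$ consisting of elements of $E^p$. Let $G\subseteq M$ be generated over $M^p$ by the coordinates of all elements of $E^p$ in this basis. Since $E^p$ and $M$ are not linearly disjoint over $M^p$, we have $G\neq M^p$.

Let $g=\sum_lc_lg_l\in E^p$. Then $\partial g=\sum_l\partial(c_l)\partial(g_l)$, and $\partial g$ and the $\partial g_l$ lie in
$$E^p\otimes C\subseteq\bigoplus_l(G\otimes C)g_l.$$
In coordinates this reads $\gamma=(\partial c_l)_l\,\Gamma$, where the vector $\gamma$ and the finite matrix $\Gamma$ have entries in $G\otimes C$. The $g_l$ are linearly independent over $M^{\alg}$, by separability. So are the $\sigma g_l$, because $\sigma$ is an automorphism of $M^{\alg}$. Hence the rows of $\Gamma$ are independent modulo each maximal ideal of the Artinian ring $G\otimes C$, and $\Gamma$ has a right inverse over this ring. Thus $\partial c_l\in G\otimes C$. Since also $\partial(M^p)\subseteq M^p\otimes C$, the field $G$ is extractable.
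\end{proof}

Next we deform an operator, without changing it on a given tuple, so that the extractable subfields become small.

\begin{prop}\label{deform}
Assume that $B$ is not \'etale. Let $K$ be closed, let $L\supseteq K$ be a separably closed $B$-field algebraic over $\theta(L)$, and let $a$ be a finite tuple in $L$. Then there are a separably closed $B$-field $(M,\partial)\supseteq L$, separable over $L$ and algebraic over $\theta(M)$, and a second $B$-operator $\tilde\partial$ on $M$, such that:
\begin{enumerate}
\item $\partial$ and $\tilde\partial$ induce the same $\sigma$ and agree on $KM^p(a)$;
\item every subfield which is extractable for $\tilde\partial$ is contained in $KM^p(a)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eta_1,\dots,\eta_s$ be a $K$-basis of the nilradical $\nn$ of $K\otimes B$, and choose $\epsilon\in\nn\setminus\{0\}$ with $\epsilon\nn=0$. Let $b$ be a $p$-basis of $L$ over $KL^p(a)$. Take indeterminates $z_{\beta,\nu}$, where $\beta\in b$ and $\nu$ is a finite word in $\{1,\dots,s\}$. We write $z_\beta$ when $\nu$ is empty. By Lemma \ref{lift}, $\partial$ extends to $M=L(z)^{\sep}$ with
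$$\partial z_{\beta,\nu}=z_{\beta,\nu}+\sum_l\eta_lz_{\beta,\nu l}.$$
As $\sigma$ fixes the indeterminates, $M$ is algebraic over $\theta(M)$.

The set $b$ together with the indeterminates is a $p$-basis of $M$ over $KM^p(a)$. Let $D_\beta$ and $D_{z_{\beta,\nu}}$ be the dual derivations. We let them act on $M\otimes B$ through the first factor. Put $D=\sum_\beta z_\beta D_\beta$ and
$$\tilde\partial y=\partial y+\epsilon\,\partial(Dy)=\partial y+\sum_\beta z_\beta\,\epsilon\,\partial(D_\beta y).$$
Since $\epsilon^2=0$, this is a $B$-operator, and it satisfies (1).

Let $G$ be extractable for $\tilde\partial$ and let $y\in G$. Suppose that $D_zy\neq0$ for some $z=z_{\beta,\nu}$, and choose $\nu$ of maximal length. Let $\Delta=D_{z_{\beta,\nu l}}$. The map $\Delta\circ\tilde\partial$ is a derivation along $\tilde\partial$. It vanishes on $L$, sends $z$ to $\eta_l$ and $z_{\beta,\nu l}$ to $1$, and kills the other indeterminates. As $\Delta y=0$, we get
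$$\Delta(\tilde\partial y)=\eta_l\,\tilde\partial(D_zy).$$
The left side lies in $M\otimes C$, and $\tilde\partial(D_zy)$ is a unit which does not depend on $l$. So $M\otimes C$ contains the ideal $M\otimes_K\nn$, contrary to Lemma \ref{closed}(2). This shows that $G\subseteq LM^p$.

Consequently $\tilde\partial y$, $\partial y$ and all $\partial(D_\beta y)$ lie in $LM^p\otimes B$. Applying $D_{z_\beta}$ to the definition of $\tilde\partial y$ gives $\epsilon\,\partial(D_\beta y)=0$. Since $\partial$ sends non-zero elements to units, $D_\beta y=0$ for all $\beta$. So $y\in KM^p(a)$.
\end{proof}

\section{Axioms}\label{secax}

We begin with the negative result. One element can encode a whole orbit of an endomorphism through its $\lambda$-components. A second endomorphism can then be required to fix this orbit by a single equation.

\begin{theorem}\label{wild}
Let $n\geqslant3$, and let $K$ be a separably closed $B$-field which is existentially closed, in $\LL$, in every $\theta$-separable $B$-extension. Suppose that $c\in K\setminus K^p$ is fixed by all the $\sigma_j$. Then $\Ff_p[c]$ is definable in $K$.
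\end{theorem}
\begin{proof}
Write $\sigma=\sigma_1$, $\tau=\sigma_2$ and $Q=pq$. Let $\Phi(s)$ say that $\tau z'=z'$ for all $x,y,z,z'\in K$ such that
$$\sigma y=cy,\qquad z^p-z=y,\qquad x=z^Q+c\,\sigma(x)^Q,\qquad \tau x=x,\qquad (z')^p-z'=sy.$$
After raising to the $Q$-th power where needed, this is a universal $\LL$-formula with parameters. We show that it defines $\Ff_p[c]$.

Suppose that $x,y,z,z'$ satisfy the five equations. The elements $x_i=\sigma^ix$ and $z_i=\sigma^iz$ of $K'$ satisfy
\begin{equation}\label{code}
x_i=z_i^Q+c\,x_{i+1}^Q,\qquad z_i^p-z_i=c^iy.
\end{equation}
If $\tau x_i=x_i$, then $(z_i-\tau z_i)^Q+c\,(x_{i+1}-\tau x_{i+1})^Q=0$. As $(K')^Q\subseteq K^p$ and $c\notin K^p$, both brackets vanish. By induction $\tau$ fixes every $z_i$. If $s=\sum_im_ic^i$ with $m_i\in\Ff_p$, then $z'-\sum_im_iz_i\in\Ff_p$, so $\tau z'=z'$. Thus $\Phi(s)$ holds.

Now let $s\in K\setminus\Ff_p[c]$. Let $y$ be transcendental over $K$ and put $E=K(y)^{\sep}$. Extend each $\sigma_j$ to an embedding $E\to E\rho_j(B)$, with $\sigma y=cy$ and $\sigma_jy=y$ for $j\geqslant2$. Choose $z_0,z'\in E$ with $z_0^p-z_0=y$ and $(z')^p-z'=sy$. The elements $z_i=\sigma^iz_0$ satisfy $z_i^p-z_i=c^iy$, so they lie in $E$.

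The elements $s,1,c,c^2,\dots$ are linearly independent over $\Ff_p$, and for $\alpha\in K^\times$ the function $\alpha y$ is not of the form $f^p-f$ with $f\in K(y)$. By Artin--Schreier theory, $\mathrm{Gal}(E/K(y))$ translates $z',z_0,z_1,\dots$ by arbitrary elements of $\Ff_p$, independently of each other. For $j\geqslant2$ we have $\sigma_jz_i\in z_i+\Ff_p$. After precomposing these $\sigma_j$ with Galois automorphisms, we may assume that they fix all the $z_i$ and that $\tau z'\neq z'$.

Let $x_0$ be transcendental over $E$, and define $x_1,x_2,\dots$ by the first equation in \eqref{code}. The field $M=\bigcup_iE(x_i)$ is an increasing union of rational function fields over $E$, so it is separable over $K$. Set $\sigma x_i=x_{i+1}$, and $\sigma_jx_i=x_i$ for $j\geqslant2$. This respects \eqref{code}, so Lemma \ref{lift} makes $M$ a $B$-extension of $K$. Each $\sigma_j$ maps the transcendence basis $y,x_0$ to a transcendence basis, so the extension is $\theta$-separable. The tuple $(x_0,y,z_0,z')$ shows that $\Phi(s)$ fails in $M$. Hence it fails in $K$.
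\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $K$ be closed, and take $\eta\in\nn\setminus(K\otimes C)$ by Lemma \ref{closed}. The equation $\partial c=c+\eta$ has a solution in a simple transcendental extension, hence in $K$. Such a $c$ is fixed by all the $\sigma_j$. It is not a $p$-th power, because $\partial c\notin K\otimes C$. So Theorem \ref{wild} applies. By \cite{Rob}, the ring $\Ff_p[c]$, with $c$ as a parameter, interprets $(\mathbb N,+,\cdot)$.
\end{proof}

\begin{cor}\label{nocomp}
If $n\geqslant3$, the theory of separably closed $B$-fields has no model companion in $\LL_\theta$.
\end{cor}
\begin{proof}
This theory is inductive. Its existentially closed models satisfy the hypotheses of Theorem \ref{wild}, because we can adjoin a transcendental $c$ with $\partial c=c\otimes1$. So each of them has a countably infinite definable set, and none is $\aleph_1$-saturated.
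\end{proof}

\begin{remark}
If $B=k^3$ and $\sigma,\tau$ are automorphisms of $K$, then they are automorphisms of the field $M$ constructed above. So the theory of separably closed fields with two automorphisms has no model companion in the language with $\lambda$-functions, in contrast with \cite{Cha}.
\end{remark}

From now until the end of Section \ref{secmt} we assume that $n\leqslant2$, unless stated otherwise.

\medskip
\noindent\textbf{Axioms for $\bscf$.}
The $B$-field $K$ is separably closed. Suppose that we are given:
\begin{itemize}
\item a kernel $(V,W,u)$ over $K'$ which has a nonsingular solution in some difference field extension;
\item a finite $p$-independent tuple $c$ in $K$;
\item polynomials $g_1,\dots,g_r$ over $K\otimes B$ in $r+m$ variables.
\end{itemize}
Then the kernel has a solution $a\in V(K')$ such that $u(a)$ lies in $K$, the tuple $(c,u(a))$ is $p$-independent in $K$, and
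$$\partial(u_i(a))=g_i(u(a),a^q)$$
for every $i$ for which the two sides differ by a nilpotent element.

\begin{remark}
This is a first-order scheme, and it is recursive if $k$ is finite. The map $w\mapsto w^q$ interprets $(K',\sigma)$ in $K$. Kernels of bounded complexity form a definable family, since flatness between smooth irreducible varieties is a condition on the dimensions of fibres.

A nonsingular solution exists if and only if there are geometrically integral $Y\subseteq X_{m+1}$ and $Z\subseteq X_{m+2}$ over $K'$ such that $Z$ dominates $Y$ and $Y^\sigma$, and the nonsingularity conditions for $j=m+1$ hold at the generic point of $Y$. For one direction, take $Y_{m+1}$ and $Y_{m+2}$ from the proof of Lemma \ref{kernel}. For the other, let $(a_0,\dots,a_{m+2})$ be generic in $Z$ over $K^*$, extend $\sigma$ by $a_i\mapsto a_{i+1}$ to an automorphism of an algebraically closed field, and use Lemma \ref{kernel}(1). So the hypothesis of the axiom is a countable disjunction of first-order conditions.
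\end{remark}

\begin{theorem}\label{axioms}
A separably closed $B$-field $K$ is existentially closed among such fields, in $\LL_\theta$, if and only if $K\models\bscf$.
\end{theorem}
\begin{proof}
Suppose that $K$ is existentially closed and take data as in the axioms. Let $M$ and $a$ be given by Lemma \ref{kernel}(2). Extend $u(a)$ to a $p$-basis $b$ of $M$ over $K'$, and put $L=KM^q(b)$. The monomials in $b$ with exponents less than $q$ form a basis of $M$ over $K'M^q=K'\otimes_{(K')^q}M^q$. As $(K')^q\subseteq K\subseteq K'$, it follows that $L\otimes_KK'=M$. So $L$ is linearly disjoint from $K^*$ over $K$, the set $b$ is a $p$-basis of $L$ over $K$, and $\sigma(L)\subseteq M=L'$.

By Lemma \ref{lift}, $\partial$ extends to $L$ so as to induce $\sigma$, with $\partial(u_i(a))=g_i(u(a),a^q)$ whenever the right side has the correct images under the $\rho_j$. The conclusion of the axiom now holds in the $\theta$-separable extension $L^{\sep}$. It is an existential $\LL_\theta$-statement, so it holds in $K$.

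Conversely, let $K\models\bscf$, let $L$ be a separably closed $\theta$-separable extension, and consider an existential $\LL_\theta$-sentence over $K$ which is true in $L$. After adding variables, it asks for a tuple $e$ which satisfies polynomial equations $P(e,\partial e)=0$ and has certain subtuples linearly independent over the image of $\theta$. Fix such an $e$ in $L$. We will lengthen $e$ and replace the conditions by stronger ones that still hold in $L$.

\emph{Step 1: reduction to $p$-independence.} By Lemma \ref{algebraize}, we may assume that $L$ is algebraic over $F=K\theta(L)$. Let $t$ be one of the subtuples, and let $\gamma$ be a tuple of variables of the same length. The norm of $\gamma\cdot t$ from $F(t)$ to $F$ is a polynomial in $\gamma$. It is divisible by $\gamma\cdot t$ and has no non-trivial zero in $\theta(L)$. Clearing denominators, we obtain an identity
\begin{equation}\label{norm}
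(\gamma\cdot t)\,R(\gamma)=\sum_i\kappa_i\,S_i^\theta(\gamma).
\end{equation}
Here $R,S_i\in L[\gamma]$, the $\kappa_i\in K$ are linearly independent over $\theta(K)$, and the $S_i$ have no common non-trivial zero in $L$.

Suppose that we find $\bar t,\bar R,\bar S_i$ over $K$ which satisfy \eqref{norm}, and that the $\bar S_i$ have no common non-trivial zero in $K$. Then $\bar t$ is linearly independent over $\theta(K)$. Indeed, $\theta(g)\cdot\bar t=0$ gives $\sum_i\kappa_i\theta(\bar S_i(g))=0$, so $\bar S_i(g)=0$ for all $i$, and $g=0$.

A separably closed field is existentially closed in its separable field extensions. By compactness, the absence of common zeros therefore follows, in every field of characteristic $p$, from finitely many equations and $p$-independence conditions which hold in $L$. So we may assume that our conditions are equations and the $p$-independence of some subtuples.

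\emph{Step 2: reduction to one tuple.} Let $b$ be a $p$-basis of $L$ over $K$. Choose a $p$-independent tuple $c$ in $K$ and a finite $u'\subseteq b$ such that all these subtuples lie in $L^p(c,u')$. Extend each subtuple to a $p$-basis $v$ of $L^p(c,u')$ over $L^p$, and add variables and equations witnessing that $c,u'$ lie in $L^p(v)$. As $v$ has the same length as $(c,u')$, it now suffices to satisfy the equations and to make $(c,u')$ $p$-independent, where $u'$ is a subtuple of $e$.

\emph{Step 3: the kernel.} We have $L=K[L^q][b]$. So there are finite sets $u'\subseteq u''\subseteq u\subseteq b$, a finite tuple $w$ in $L$, and polynomials $H$ over $K$ and $g_i$ over $K\otimes B$, such that
$$e=H(u'',w^q),\qquad \partial u_i=g_i(u,w^q)\quad\text{for }u_i\in u''.$$
Choose $H$ to be the obvious projection on the entries $u'$, and put $g_i=0$ for the remaining $i$. By \eqref{qth}, these formulas express the coordinates of $\partial e$ as polynomials over $K$ in $u$, $w^q$ and $\sigma(w)^q$. Hence $P(e,\partial e)=0$ becomes a system of polynomial equations over $K'$ in $u,w,\sigma u,\sigma w$. Add to this system the equations $\rho_j(g_i(u,w^q))=\sigma_j(u_i)$ for $u_i\in u''$.

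Let $a$ be the tuple $(u,w)$, lengthened inside $L'$ as in Lemma \ref{markov}. Since $L'$ is linearly disjoint from $K^*$ over $K'$, the loci $V$ and $W$ are defined over $K'$. After shrinking them to open subsets, $(V,W,u)$ is a kernel, and the system holds on $W$. By Lemma \ref{markov}, $a^{[j]}$ is a generic point of $X_j$ over the perfect field $K^*$ at which $X_j$ is reduced. So it is a smooth point. Also, $du$ is surjective there, because $u$ is $p$-independent over $K'$ in $L'$. Thus $a$ is a nonsingular solution.

The axioms give a solution $(\bar u,\bar w,\dots)$ in $K'$, with $\bar u$ in $K$ and $(c,\bar u)$ $p$-independent. By the added equations, $\partial\bar u_i=g_i(\bar u,\bar w^q)$ for the indices belonging to $u''$. Therefore $\bar e=H(\bar u'',\bar w^q)$ lies in $K$, and $\partial\bar e$ is given by the same polynomials as $\partial e$. So $\bar e$ satisfies all our conditions.
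\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Corollary \ref{nocomp} and Theorem \ref{axioms}, it remains to prove amalgamation for $n\leqslant2$. Let $L_1,L_2$ be separably closed $\theta$-separable extensions of a separably closed $K$. Work in the fraction field of $L_1^*\otimes_{K^*}L_2^*$, on which $\sigma$ is an automorphism. There $L_1$ is linearly disjoint from $L_2^*$ over $K$, and $L_2$ from $L_1^*$. The ring $L_1\otimes_KL_2$ carries the tensor product of the two operators \cite[\S2.3]{BHKK}. This operator extends to the fraction field $L_1L_2$, because $\sigma$ is injective. The field $(L_1L_2)^{\sep}$ is $\theta$-separable over both $L_1$ and $L_2$.
\end{proof}

\section{Model-theoretic properties of $T_B$}\label{secmt}

In this section $B$ is not \'etale. Closed $B$-fields are not models of $\bscf$, since the latter have constants which are not $p$-th powers. We will nevertheless read off $T_B$ from $\bscf$.

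For a separably closed $B$-field $L$, write $L\Vdash\chi(a)$ if $\chi(a)$ holds in some, equivalently every, model of $\bscf$ which is $\theta$-separable over $L$. This relation is invariant under $\theta$-separable extensions. Since $\bscf$ is a model completion, $\chi(a)$ or its negation follows modulo $\bscf$ from an existential formula true of $a$ in $L$. By compactness, for each $\chi$ there is an existential $\LL_\theta$-formula $\hat\chi$ such that
\begin{equation}\label{hat}
L\Vdash\chi(a)\iff L\models\hat\chi(a)
\end{equation}
for all separably closed $L$ and all $a$ in $L$.

\subsection{Model completeness}

\begin{theorem}\label{transfer}
For each existential $\LL_\theta$-formula $\varphi(y)$ there is a formula $\varphi^*(y)$ such that, for every closed $B$-field $K$ and every $c$ in $K$,
$$K\models\varphi(c)\iff K\Vdash\varphi^*(c).$$
\end{theorem}
\begin{proof}
We may assume that $\varphi(y)$ is $\exists x\,(P(x,\partial x,y)=0\wedge I(x))$. Here $x$ has length $m$, and $I(x)$ says that certain subtuples are linearly independent over the image of $\theta$.

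Call a $B$-extension $E$ of $L$ \emph{small} if $E^p\subseteq L$ and $[E:L]\leqslant p^m$. The small extensions are uniformly interpretable in $L$. So, using \eqref{hat}, we can define formulas recursively by
$$\psi_0(x)=I(x),\qquad \psi_{i+1}(x)=\text{``}E\Vdash\psi_i(x)\text{ for every small extension }E\text{''}.$$
They have the following property:
\begin{equation}\label{down}
\text{if }L\Vdash\psi_{i+1}(a)\text{ and }E\text{ is a small extension of }L\text{, then }E\Vdash\psi_i(a).
\end{equation}
Indeed, let $\hat L\models\bscf$ be $\theta$-separable over $L$. Then $\hat L\otimes_LE$ is a small extension of $\hat L$, and it is $\theta$-separable over $E$ because $E^*=L^*$. Taking $E=L$ repeatedly, we see also that $L\Vdash\psi_i(a)$ implies $L\models I(a)$.

Let $\varphi^*(y)$ be $\exists x\,(P(x,\partial x,y)=0\wedge\psi_m(x))$. Suppose that $a$ witnesses $\varphi(c)$ in a closed $K$. By Lemma \ref{closed}, $I(a)$ holds in every $B$-extension of $K$. By induction on $i$, we get $E\Vdash\psi_i(a)$ for every separably closed $B$-extension $E$ of $K$. So $K\Vdash\varphi^*(c)$.

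The converse is the case $i=m$ of the following claim.

\smallskip
\noindent\textbf{Claim.} \emph{Let $L\supseteq K$ be a separably closed $B$-field and let $i\leqslant m$. Suppose that a tuple $a$ in $L$ satisfies}
$$P(a,\partial a,c)=0,\qquad L\Vdash\psi_i(a),\qquad [KL^p(a):KL^p]\leqslant p^i.$$
\emph{Then $K\models\varphi(c)$.}
\smallskip

We use induction on $i$. A witness for $\hat\psi_i(a)$ involves only finitely many independence conditions, and $K$ is algebraic over $\theta(K)$. So by Lemma \ref{algebraize} we may assume that $L$ is algebraic over $\theta(L)$. Take $M,\partial,\tilde\partial$ from Proposition \ref{deform}. The extension $L\subseteq(M,\partial)$ is $\theta$-separable, so $(M,\partial)$ satisfies the hypotheses of the claim. In particular $I(a)$ and $P(a,\tilde\partial a,c)=0$ hold in $(M,\tilde\partial)$, which is also a $B$-extension of $K$.

Suppose first that $M^p$ is the only subfield extractable for $\tilde\partial$. By Proposition \ref{witness}, every $B$-extension of $(M,\tilde\partial)$ is separable, hence $\theta$-separable, hence satisfies $I(a)$. Now $I$ is an $\LL$-formula. By compactness, there is an existential $\LL$-formula $\alpha(x)$, true of $a$ in $(M,\tilde\partial)$, which implies $I(x)$ in all $B$-fields. Since $K$ is closed, it contains a solution of $\alpha(x)\wedge P(x,\partial x,c)=0$. So $K\models\varphi(c)$.

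Suppose now that $G\neq M^p$ is extractable for $\tilde\partial$. Then $G\subseteq KM^p(a)$, so $G$ is extractable for $\partial$ as well. By Lemma \ref{extract}, $E=G^{1/p}$ is a $B$-extension of $(M,\partial)$. It is separable over the closed field $K$, which means that $G$ and $K$ are linearly disjoint over $K^p$. Therefore
$$1<[E:M]=[G:M^p]=[KG:KM^p]\leqslant[KM^p(a):KM^p]\leqslant p^i.$$
So $i\geqslant1$ and $E$ is small, and \eqref{down} gives $E\Vdash\psi_{i-1}(a)$. Finally,
$$[KE^p(a):KE^p]=[KM^p(a):KG]\leqslant p^{i-1}.$$
The induction hypothesis applies to $E$.
\end{proof}

By \eqref{hat}, $\neg\varphi$ is equivalent in closed $B$-fields to the existential formula $\widehat{\neg\varphi^*}$. So $T_B$ is model complete in $\LL_\theta$ for $n\leqslant2$. This proves Theorem \ref{main}(2), and it lets us recognize the closed fields among the models of $T_B$.

\begin{cor}\label{recover}
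A model $K$ of $T_B$ is closed if and only if it is algebraic over $\theta(K)$ and has no extractable subfield other than $K^p$. In particular, if $\fr(\ker\pi)=0$, then $T_B$ is the model companion of the theory of $B$-fields.
\end{cor}
\begin{proof}
The conditions are necessary by Lemmas \ref{extract} and \ref{closed}. If they hold, then every closed extension of $K$ is $\theta$-separable by Proposition \ref{witness}, hence elementary. So $K$ is closed. If $\fr(\ker\pi)=0$, then $n=1$ and $C=k$. The conditions then say that every element with $\partial x=x\otimes1$ is a $p$-th power, and this sentence belongs to $T_B$.
\end{proof}

\subsection{Quantifier elimination and stability}
Recall that the $\lambda$-functions give the coordinates of an element of $K^p(x)$ in the monomial basis when the tuple $x$ is $p$-independent, and are $0$ otherwise. A subfield $E\subseteq K$ is closed under them exactly when $K/E$ is separable.

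\begin{proof}[Proof of Theorem \ref{main}(1)]
Here $n=1$, so $\theta$-separable means separable, and $\LL_\theta$ and $\LL_\lambda$ have the same existential formulas up to equivalence. An isomorphism between $\LL_\lambda$-substructures of models of $\bscf$ extends to their separable closures, by the uniqueness in Lemma \ref{lift}. By Theorem \ref{second} it is elementary. So $\bscf$ has quantifier elimination in $\LL_\lambda$. The formula $\varphi^*$ in Theorem \ref{transfer} can thus be taken quantifier-free in $\LL_\lambda$, and then it is equivalent to $\varphi$ in every closed $B$-field. Hence $T_B$ has quantifier elimination too.

Next we count types in $\bscf$. Let $\kappa=|k|+\aleph_0$, let $K\preccurlyeq U$ be models, and let $a\in U$. Choose an elementary substructure $(A,E)$ of the pair $(U,K)$ with $a\in A$ and $|A|\leqslant\kappa$. By elementarity, $A$ and $K$ are linearly disjoint over $E$, and a $p$-basis of $A$ over $E$ is $p$-independent over $K$ in $U$. So $U/AK$ is separable, and $AK$ is an $\LL_\lambda$-substructure of $U$. It is the fraction field of $A\otimes_EK$. Hence $\mathrm{tp}(a/K)$ is determined by $E$ and the isomorphism type of $(A,a)$ over $E$. There are at most $|K|^\kappa$ possibilities, so $\bscf$ is stable.

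Every model of $T_B$ is an $\LL_\lambda$-substructure of a model of $\bscf$. So no quantifier-free formula has the order property in $T_B$. By quantifier elimination, $T_B$ is stable.
\end{proof}

\subsection{Decidability}

\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
Let $k$ be finite. Suppose that $n\geqslant3$. The admissible choices of $\rho_1,\rho_2$ and $c$ in Theorem \ref{wild} form a non-empty set, definable without parameters in every closed field. Each choice gives a copy of $(\mathbb N,+,\cdot)$ by the same formulas. So true arithmetic reduces to $T_B$.

Suppose that $n\leqslant2$. The theory $\Psi$ of separably closed $B$-fields and the theory $\bscf$ are recursively axiomatized. We can compute $\hat\chi$ by searching for existential $\alpha,\beta$ and for proofs of
$$\Psi\vdash\alpha\vee\beta,\qquad \bscf\vdash(\alpha\to\chi)\wedge(\beta\to\neg\chi).$$
So the map $\varphi\mapsto\varphi^*$ is computable. Using \eqref{hat} to remove one quantifier at a time, we extend it to all formulas, preserving the conclusion of Theorem \ref{transfer}.

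Every separably closed $B$-field $K$ is $\theta$-separable over its $B$-subfield $k^{\alg}$. For a sentence $\varphi$, the relation $K\Vdash\varphi^*$ therefore depends only on this subfield, and every $B$-operator on $k^{\alg}$ occurs inside a closed field. Hence $\varphi\in T_B$ if and only if $\bscf\vdash\varphi^*$. Also, $\varphi\notin T_B$ if and only if the existential sentence $\widehat{\neg\varphi^*}$ holds for some $B$-operator on $k^{\alg}$. This happens if and only if it holds in some finite $B$-field. Both conditions are recursively enumerable, so $T_B$ is decidable.
\end{proof}

\section{Generalizations and further directions}\label{secend}

\subsection{Ring schemes}
Gogolok and Kowalski \cite{GK} replace $K\otimes B$ by $\BB(K)$, where $\BB$ is a \emph{coordinate $k$-algebra scheme}. This is a ring scheme with additive group $\mathbb G_a^e$, together with ring scheme morphisms $\iota:\mathbb A^1\to\BB$ and $\pi:\BB\to\mathbb A^1$, where $\pi$ is the first coordinate and $\pi\iota=\id$. Put $\bar k=k^{\alg}$ and $\bar B=\BB(\bar k)$. They show that $\bar B$ is a finite $\bar k$-algebra and that $\BB(F)=F\otimes_{\bar k}\bar B$ for perfect fields $F\supseteq\bar k$ \cite[\S2.3]{GK}. They also show that the theory of $\BB$-fields has a model companion if the theory of $\bar B$-fields has one \cite[Theorem 4.8]{GK}. We prove the converse, which we have not found in the literature. The ultraproduct method is that of \cite{Pie} and \cite{MS}.

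\begin{theorem}
The theory of $\BB$-fields has a model companion if and only if $\bar B$ is reduced or $\fr(\ker\pi)=0$ in $\bar B$.
\end{theorem}
\begin{proof}
Sufficiency is the result just quoted. Suppose that both conditions fail, and work over $\bar k$. Choose $\eta\in\ker\pi$ outside $\bar B^p$. The ideal $N=\{\xi\in\bar B:\xi^p=0\}$ is a proper closed subgroup of the vector group $\ker\pi$. It is connected, being stable under $\iota(\bar k)$, so it is a direct factor. Hence there are additive morphisms $\gamma:\mathbb G_a\to\ker\pi$ and $\mu:\BB\to\mathbb G_a$ with $\mu\gamma=\id$, $\mu\iota=0$ and $\mu(N)=0$. The $p$-th power map of $\BB$ has zero differential, so its coordinates are polynomials in $p$-th powers.

Let $K_m=\bar k(y_0,\dots,y_m)$ be a rational function field, write $z_i=y_i^{1/p}$, and put
$$\partial y_i=\bigl(\iota(z_i)+\gamma(z_{i+1})\bigr)^p\quad(i<m),\qquad \partial y_m=\iota(y_m)+\eta.$$
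Each residue of $\partial y_i$ is $y_i$ plus an element algebraic over $\bar k(y_{i+1})$, or over $\bar k$ if $i=m$. So non-zero polynomials go to units, and $K_m$ is a $\BB$-field.

We claim that $y_0,\dots,y_m$ are $p$-independent in every $\BB$-extension $L$ of $K_m$. Otherwise $z_j\in E:=L(z_0,\dots,z_{j-1})$ for some $j\leqslant m$. Since $E^p=L^p[y_0,\dots,y_{j-1}]$, we then have $\partial(E^p)\subseteq\BB(E)^p$. If $i<m$ and $z_i\in E$, then $\partial y_i=\xi^p$ with $\xi\in\BB(E)$, and so $z_{i+1}=\mu(\xi)\in E$. By induction $z_m\in E$. Thus $\iota(y_m)+\eta$ is a $p$-th power, contrary to the choice of $\eta$.

Let $U$ be a non-principal ultraproduct of existentially closed extensions of the $K_m$. In $U$ the elements $y_0,y_1,\dots$ are $p$-independent and all satisfy the first formula for $\partial y_i$. So $\partial z_i=\iota(z_i)+\gamma(z_{i+1})$ extends the operator to the proper algebraic extension $U(z_0,z_1,\dots)$. Hence $U$ is not existentially closed, and there is no model companion.
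\end{proof}

\subsection{What is left open}
For $n=2$ we have proved model completeness, and decidability over a finite base field. We have not shown that $T_B$ or $\bscf$ is simple. We also do not know whether the $\lambda$-functions alone make $T_B$ model complete in this case. For local $B$ with $\fr(\ker\pi)\neq0$, our proof of stability does not describe forking in $T_B$. Finally, we have not extended Theorem \ref{main} to ring schemes.

\begin{thebibliography}{99}

\bibitem{BHKK} \"O. Beyarslan, D. M. Hoffmann, M. Kamensky and P. Kowalski, \emph{Model theory of fields with free operators in positive characteristic}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5991--6016.

\bibitem{Cha} Z. Chatzidakis, \emph{Generic automorphisms of separably closed fields}, Illinois J. Math. \textbf{45} (2001), 693--733.

\bibitem{CH1} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2997--3071.

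\bibitem{CH2} Z. Chatzidakis and E. Hrushovski, \emph{Model theory of endomorphisms of separably closed fields}, J. Algebra \textbf{281} (2004), 567--603.

\bibitem{Cohn} R. M. Cohn, \emph{Difference algebra}, Interscience, 1965.

\bibitem{DL} J. Dobrowolski and O. Le\'on S\'anchez, \emph{Fields with Lie-commuting and iterative operators}, arXiv:2506.19489.

\bibitem{Gog} J. Gogolok, \emph{Existentially closed fields with operators in various categories}, arXiv:2606.17038.

\bibitem{GK} J. Gogolok and P. Kowalski, \emph{Operators coming from ring schemes}, J. London Math. Soc. \textbf{106} (2022); arXiv:2008.08443.

\bibitem{IL} K. Ino and O. Le\'on S\'anchez, \emph{Separably differentially closed fields}, preprint, 2023.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{MS} R. Moosa and T. Scanlon, \emph{Model theory of fields with free operators in characteristic zero}, J. Math. Log. \textbf{14} (2014); arXiv:1212.5838.

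\bibitem{Pie} D. Pierce, \emph{Geometric characterizations of existentially closed fields with operators}, Illinois J. Math. \textbf{48} (2004), 1321--1343.

\bibitem{Rob} R. M. Robinson, \emph{Undecidable rings}, Trans. Amer. Math. Soc. \textbf{70} (1951), 137--159.

\end{thebibliography}

\end{document}
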